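# Optimal One-Pass Approximation for Fair Range $k$-center

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the best approximation factor for fair range $k$-center in one pass over a stream of $n$ points from a general metric space with $m$ demographic groups. With memory polynomial in $k$ and $\log n$, the threshold is $4$ for two groups and $5$ for every fixed $m\ge 3$. With memory bounded by an arbitrary function of $k$ and $m$, it is $3$ for every $m\ge2$. Our algorithms come within $\epsilon$ of these thresholds, are deterministic, and have no dependence on the aspect ratio. The lower bounds hold for randomized algorithms with unlimited computation, even under exact quotas. The best previous one-pass factors were $13+\epsilon$ for ranges and $5+\epsilon$ for exact quotas, including the case of two groups.

## 1 Introduction

In fair range $k$-center, a set $S$ of $n$ points with metric $d$ is partitioned into groups $S_1,\dots,S_m$. We are given integers $0\le l_i\le u_i\le |S_i|$ with $\sum_i l_i\le k\le\sum_i u_i$. A set $C\subseteq S$ is *fair* if $|C|=k$ and $l_i\le |C\cap S_i|\le u_i$ for all $i$. Its *cost* is $\max_{p\in S}d(p,C)$, and $\mathsf{OPT}$ is the least cost of a fair set. The case $l_i=u_i$ is fair $k$-center with exact quotas.

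Jones, Nguyễn and Nguyen [JNN22] introduced the range version. They gave an offline $3$-approximation, and a one-pass $(13+\epsilon)$-approximation that stores $O(km\log(1/\epsilon)/\epsilon)$ points. For exact quotas, Guo, Lin, Jia and Chen [GLJC25] reached $5+\epsilon$ in one pass, with memory depending on the aspect ratio. This left open whether a single pass can match the offline factor. We show that it can, but only with superpolynomial memory, and we find the exact threshold for polynomial memory.

### 1.1 Our Contributions

For each entry $\rho$ in the table, factor $\rho+\epsilon$ is achievable in one pass and no factor below $\rho$ is.

| Memory | $m=2$ | each fixed $m\ge3$ |
|---|---|---|
| polynomial in $k$ and $\log n$ | **4** | **5** |
| any function of $k$ and $m$ | **3** | **3** |

On the algorithmic side (Theorem 8), we obtain $4+\epsilon$ for two groups and $5+\epsilon$ for any number of groups, within the space and time bounds of [JNN22]. We also obtain $3+\epsilon$ for any number of groups by storing $O_\epsilon(km(em)^k)$ points.

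Our main lower bound (Theorem 12) says that beating $4$ for two groups, or $5$ for three or more, requires $2^{\Omega(k^{1/4})}$ bits. For $m\ge3$, beating $4$ requires $2^{\Omega(k)}$ bits (Theorem 13). Hence for fixed $m\ge3$ the memory of our $(3+\epsilon)$-approximation is optimal up to the base of the exponential. Beating $3$ requires $\Omega(n)$ bits even for constant $k$ (Theorem 14). We do not determine whether the exponent $k^{1/4}$ can be improved.

### 1.2 Related Works

Fair $k$-center with quotas was formulated in [KAM19]. It is a special case of matroid center, which has an offline $3$-approximation [CLLW16], and [JNN20] attains that factor in $O(nk)$ time. For matroid center in one pass, Kale [Kal19] gave an efficient $(17+\epsilon)$-approximation, a summary containing a $(7+\epsilon)$-approximation, and an $\Omega(k^2)$ space lower bound. Factor $3+\epsilon$ was known with two passes [Kal19, CKR20] and in bounded doubling dimension [CPPS23]. In Euclidean space, [LJGC26] obtains one-pass factors below $5$.

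The closest work is [GLJC25]. From it we take the use of one net per group and, for two groups, a case distinction on the sizes of the nets and a bipartite graph between them. That paper also obtains $3+\epsilon$ for two groups when one group arrives entirely before the other. Our rules for choosing pivots and storing nearby replacements adapt that algorithm to arbitrary order. Our factor-$5$ subroutine is the net-and-flow scheme found in [GLJC25, LJGC26]. For that factor, we add only the ranges and the independence from the aspect ratio. Subsets of the nets are enumerated after the stream in [LJGC26]. We get factor $3$ by branching on them during the stream.

Our handling of the unknown radius follows the doubling and parallel-guess methods of [CCFM04, Guh09], which [Kal19, JNN22] also use. Lemma 9 is the standard information argument for the INDEX problem, repeated along a sequence of blocks in the spirit of the chained index problem of [CDK19].

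## 2 Preliminaries

We assume $u_i\le k$, which loses nothing, and $0<\epsilon\le1/4$. As in [JNN22], running times are stated for $m\le k$ and a distance evaluation takes unit time. We set $d(p,\emptyset)=\infty$.

### 2.1 Admissible Sets and Fair Shifts

A vector $x$ of group counts is *admissible* if $x_i\le u_i$ for all $i$ and $\sum_i\max(x_i,l_i)\le k$. Equivalently, $x$ is coordinatewise at most the count vector of a fair set. A set is admissible if its count vector is.

Our algorithms keep a *reserve* consisting of the first $u_i$ points of each group $i$. Any admissible set can be completed to a fair set from the reserve, so it suffices to find an admissible set of small cost. The next lemma is a form of the fair-shift test of [JNN22].

**Lemma 1.** *Suppose each of at most $k$ items has a list of allowed groups. In $O(k^2m)$ time we can choose an allowed group for every item so that the count vector is admissible, or decide that this is impossible.*

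*Proof.* Use unit-capacity edges from a source to each item and from each item to its allowed groups. Join group $i$ to the sink with capacity $l_i$, and to an extra vertex with capacity $u_i-l_i$. Join the extra vertex to the sink with capacity $k-\sum_i l_i$. Counts $x$ can be routed from the groups to the sink exactly when $x$ is admissible. At most $k$ augmentations on $O(km)$ edges find a maximum flow. ∎

We also use the offline theorem of [JNN22]: *fair range $k$-center has a $3$-approximation running in $O(nk)$ time.*

### 2.2 Nets and Proxies

For $S'\subseteq S$, let $\mathsf{OPT}(S')$ be the least radius with which an admissible subset of $S'$ covers $S'$. Thus $\mathsf{OPT}(S)=\mathsf{OPT}$. Whenever $\mathsf{OPT}(S')\le R$, we fix such a subset $O$ and assign each point of $S'$ to a point of $O$ within distance $R$, called *its center*.

A set is *$\delta$-separated* if its pairwise distances exceed $\delta$. The *greedy $\delta$-net* of a stream retains a point when it is farther than $\delta$ from all points retained so far. A set $S'\subseteq S$ is a *$\delta$-proxy* for $S$ if each point of $S$ is within $\delta$ of a point of $S'$ in the same group.

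**Lemma 2.** *If $\mathsf{OPT}(S')\le R$, the points of a $2R$-separated subset of $S'$ have distinct centers. In particular there are at most $k$ of them.*

*Proof.* Two points with the same center are within $2R$ of each other. ∎

**Lemma 3.** *If $S'$ is a $\delta$-proxy for $S$, then $\mathsf{OPT}(S')\le\mathsf{OPT}+\delta$. A set covering $S'$ with radius $R$ covers $S$ with radius $R+\delta$.*

*Proof.* Replacing each optimal center by a point of $S'$ in the same group within distance $\delta$ gives an admissible set. Both claims follow from the triangle inequality. ∎

Finally, the Gonzalez algorithm [Gon85] starts from any point and repeatedly selects the point farthest from those already selected. If its first $j$ points have covering radius $\delta>0$, then its first $j+1$ points have pairwise distances at least $\delta$.

## 3 Streaming Algorithms for Range-Based Fairness

A *$\rho$-subroutine* receives a guess $R>0$ and reads a stream $S'$ once. It either fails or returns an admissible subset of $S'$ covering $S'$ with radius $\rho R$. It must not fail when $\mathsf{OPT}(S')\le R$.

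We give three subroutines and then remove the guess. Each maintains the greedy $2R$-net $\Gamma_i$ of every group $i$ and fails if some $|\Gamma_i|$ exceeds $k$. Lemma 2 permits this failure.

### 3.1 Factor 5

**Lemma 4.** *There is a $5$-subroutine that stores $O(km)$ points, takes $O(k)$ time per point, and takes $O(k^2m)$ time at the end.*

*Proof.* Also maintain the greedy $2R$-net $A$ of the whole stream, failing if $|A|>k$. At the end, allow group $i$ for $a\in A$ if $d(a,\Gamma_i)\le3R$. Apply Lemma 1, and return for each $a$ a nearest net point of its chosen group. These points cover $S'$ with radius $2R+3R$.

If $\mathsf{OPT}(S')\le R$, the group of the center of $a$ is allowed for $a$, since that center is within $2R$ of its group's net. These centers are distinct by Lemma 2, so an admissible choice exists. ∎

### 3.2 Factor 4 for Two Groups

#### 3.2.1 Designing the Algorithm

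A *split* is a pair $(k_1,k_2)$ of integers with $k_1+k_2=k$ and $l_i\le k_i\le u_i$. If both nets are large, we cover the nets with radius $2R$. If one net is small, we open all of it and cover the remaining points using a separate set of pivots. Below, $j=3-i$ denotes the group other than $i$.

**Algorithm 1.**

*During the stream,* maintain $\Gamma_1,\Gamma_2$ and initially empty sets $P_1,P_2$. An arriving point $p\in S_i$ joins $P_i$ if, at that moment, $d(p,\Gamma_j)>3R$ and $d(p,P_i)>2R$. Fail if $|P_i|>k$. For each $a\in P_i$, store the first later point of group $j$ within distance $R$, and call it the *partner* of $a$.

*At the end,* there are two cases.

1. Some split has $k_1\le|\Gamma_1|$ and $k_2\le|\Gamma_2|$. Form the bipartite graph on $\Gamma_1,\Gamma_2$ joining pairs at distance at most $2R$, and let $N(\cdot)$ denote neighborhoods. Choose $X\subseteq\Gamma_1$ of size $k_1$ containing every isolated vertex of $\Gamma_1$, failing if this is impossible. Put
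$$Y=\Gamma_2\setminus N(X),\qquad X'=\Gamma_1\setminus(X\cup N(Y)).$$
Form $Y'$ by taking one neighbor of each vertex of $X'$. The only candidate is $X\cup Y\cup Y'$.
2. No such split exists. For $i=1,2$, let $P_i'=\{a\in P_i:d(a,\Gamma_j)>2R\}$. The candidates are obtained from $\Gamma_j\cup P_i'$ by replacing the first $h$ partnered points of $P_i'$ with their partners, for every possible $h\ge0$.

Return an admissible candidate, or fail if there is none.

#### 3.2.2 Correctness and Runtime

**Lemma 5.** *For $m=2$, Algorithm 1 is a $4$-subroutine. It stores $O(k)$ points, takes $O(k)$ time per point, and takes $O(k^2)$ time at the end.*

*Proof.* The resource bounds follow from the description. We first show that every candidate covers $S'$ with radius $4R$.

In case 1, each vertex of $\Gamma_2$ lies in $Y$ or has a neighbor in $X$. Each vertex of $\Gamma_1$ lies in $X$ or has a neighbor in $Y\cup Y'$. So the nets are covered with radius $2R$, and $S'$ with radius $4R$.

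In case 2, every point of $S'$ is within $3R$ of $\Gamma_j$ or within $2R$ of $P_i$. Every point of $P_i$ is in the candidate, has its partner in the candidate, or is within $2R$ of $\Gamma_j$. Again the radius is at most $4R$.

Now suppose $\mathsf{OPT}(S')\le R$. By Lemma 2 there is no failure during the stream.

In case 1, the isolated vertices of $\Gamma_1$ together with $\Gamma_2$ form a $2R$-separated set. So there are at most $k-|\Gamma_2|\le k_1$ of these isolated vertices, and $X$ exists. The set $X\cup X'\cup Y$ spans no edge, so it is also $2R$-separated. Hence $|Y\cup Y'|\le|Y|+|X'|\le k-k_1=k_2$, and the candidate is admissible.

In case 2, take a split $(k_1,k_2)$ that dominates the count vector of $O$. Since case 1 does not apply, $|\Gamma_j|<k_j$ for some $j$. Let $i=3-j$, and suppose $a\in P_i'$ has its center $o$ in group $j$. If $o$ had arrived before $a$, then $a$ would have been within $3R$ of $\Gamma_j$ on arrival and would not have joined $P_i$. So $o$ arrives later, and $a$ has a partner.

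Thus the unpartnered points of $P_i'$ have distinct centers in group $i$, and there are at most $k_i$ of them. We may therefore take $h=\max(0,|P_i'|-k_i)$. This candidate has at most $k_i$ points of group $i$ and at most $|\Gamma_j|+h$ points of group $j$. If $h=0$, the latter number is below $k_j$. If $h>0$, it equals $|\Gamma_j|+|P_i'|-k_i\le k_j$, because $\Gamma_j\cup P_i'$ is $2R$-separated. ∎

### 3.3 Factor 3

#### 3.3.1 Designing the Algorithm

There are two ways to cover an optimal cluster with radius $3R$. We can open a net point within $2R$ of its center, or we can open a point within $R$ of any one of its members. The second option is available whenever a stored member arrives before the center. We branch on which net points to open, and let each branch choose pivots among the points it has not yet covered.

**Algorithm 2.**

A *branch* consists of a set $B$ of opened points, a set $A$ of pivots, and at most one partner from each group for each pivot. Start with one empty branch. When $p\in S_i$ arrives:

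1. Update $\Gamma_i$. If $p$ joins it, make a copy of every branch and add $p$ to $B$ in the copy.
2. In each branch, add $p$ to $A$ if $d(p,B)>3R$ and $d(p,A)>2R$. Delete every branch with $|A|+|B|>k$.
3. In each branch, make $p$ the group-$i$ partner of every $a\in A$ that has no such partner and satisfies $d(a,p)\le R$.

At the end, apply Lemma 1 to each branch. The items are the points of $B$, each allowed only its own group, and the pivots, each allowed the groups of its partners. If some branch succeeds, return its set $B$ together with the chosen partners. Otherwise fail.

#### 3.3.2 Correctness and Runtime

**Lemma 6.** *Algorithm 2 is a $3$-subroutine. It stores $O(km(em)^k)$ points, takes $O(km(em)^k)$ time per point, and takes $O(k^2m(em)^k)$ time at the end.*

*Proof.* Distinct branches have distinct sets $B\subseteq\bigcup_i\Gamma_i$. So at most $\sum_{j\le k}\binom{km}{j}\le(em)^k$ branches survive each step, and each stores $O(km)$ points. This gives the resource bounds. In every branch, each point seen is within $3R$ of $B$ or within $2R$ of a pivot. Hence any returned set covers $S'$ with radius $3R$.

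Suppose $\mathsf{OPT}(S')\le R$. For $o\in O$, let $\gamma(o)$ be the earliest point of the net of its group that lies within $2R$ of $o$. This point arrives no later than $o$. We follow one branch and mark centers as we go.

- In step 1, if some unmarked $o$ has $\gamma(o)=p$, follow the copy that opens $p$ and mark all such $o$. Otherwise stay in the original branch.
- In step 2, if $p$ becomes a pivot, mark its center.

When $p$ becomes a pivot, its center $o$ is still unmarked. Indeed, a mark from step 1 would give $d(p,B)\le3R$, and a mark from step 2 would give $d(p,A)\le2R$. So every insertion into $A$ or $B$ marks a new center, and our branch is never deleted.

Moreover, $o$ is always marked once step 1 has been executed for $\gamma(o)$. So $\gamma(o)$, and therefore $o$, arrives after the pivot $p$. Consequently $p$ receives a partner from the group of $o$.

Choose that group for each pivot. Each point of $B$ belongs to the group of a center that it marked. All these centers are distinct, so the resulting count vector is at most that of $O$ and is admissible. ∎

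### 3.4 Putting it Together

Write $\kappa=\log(1/\epsilon)/\epsilon$.

**Lemma 7.** *Let $3\le\rho\le5$, $M\ge km$ and $w\ge k$. Suppose a $\rho$-subroutine stores $O(M)$ points, takes $O(w)$ time per point, and takes $O(wkm)$ time at the end. Then there is a one-pass $(\rho+O(\epsilon))$-approximation that stores $O(\kappa M)$ points and runs in $O(\kappa nw)$ time.*

*Proof.* Read the stream in batches of $km$ points. If it ends within the first batch, use the offline algorithm. Otherwise maintain a number $\tau\le4\,\mathsf{OPT}$ and a $2\tau$-proxy $D$ for the points read so far. Within each group, $D$ is $\tau$-separated and has at most $k$ points. Initially $\tau=0$ and $D=\emptyset$.

Given a batch $E$, try to extend each group of $D$ greedily with threshold $\tau$. If no group reaches $k+1$ points, keep the extension. Otherwise stop and undo it. In this event Lemma 2 gives $\tau<2\,\mathsf{OPT}$. Run Gonzalez for up to $k$ steps on each $(D\cup E)\cap S_i$, obtaining covering radii $r_i\le2\,\mathsf{OPT}$. Set
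$$\tau'=\max(2\tau,r_1,\dots,r_m)\le4\,\mathsf{OPT}.$$
In each group keep the shortest Gonzalez prefix with covering radius at most $\tau'$. These prefixes are $\tau'$-separated, and their union is a proxy with error at most $2\tau+\tau'\le2\tau'$. Taking this union as $D$ and $\tau'$ as $\tau$ restores the invariant. The update takes $O(k^2m)$ time.

Call a power $R$ of $1+\epsilon$ *active* if $\tau/4\le R\le\tau/\epsilon$. We run the subroutine for each of the $O(\kappa)$ active guesses. After updating $\tau$ for a batch, discard the guesses that are no longer active. Start each newly active guess by feeding it the previous set $D$. Then feed the batch to all active guesses.

A newly active guess satisfies $R>\tau_{\rm old}/\epsilon$. So at the end, the stream seen by any active guess $R$ is a $2\epsilon R$-proxy for $S$. Each batch costs $O(\kappa wkm)$ time, which gives the resource bounds.

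Return the completed solution of the smallest successful active guess $R$. By Lemma 3 its cost is at most $(\rho+2\epsilon)R$. If no guess succeeds, run the offline algorithm on $D$ together with the reserve. By Lemma 3 the cost is then at most $3(\mathsf{OPT}+2\tau)+2\tau$.

If $\mathsf{OPT}=0$, then $\tau=0$ and the output is optimal. Otherwise let $R^*$ be the least power of $1+\epsilon$ with $(1-2\epsilon)R^*\ge\mathsf{OPT}$. Then $\tau/4\le R^*\le(1+O(\epsilon))\mathsf{OPT}$. If $R^*$ is active, it succeeds by Lemma 3. If it is not, then every active guess is smaller than $R^*$, and $\tau<\epsilon R^*$. In either case the cost is at most
$$\max\{(\rho+2\epsilon)R^*,\ 3\,\mathsf{OPT}+8\epsilon R^*\}\le(\rho+O(\epsilon))\mathsf{OPT}.\qquad∎$$

Combining Lemmas 4–7 and rescaling $\epsilon$ proves the upper bounds.

**Theorem 8.** *Fair range $k$-center has deterministic one-pass algorithms with the following guarantees.*

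1. *Factor $4+\epsilon$ for $m=2$ and $5+\epsilon$ for all $m$, storing $O(\kappa km)$ points and running in $O(\kappa nk)$ time.*
2. *Factor $3+\epsilon$ for all $m$, storing $O(\kappa km(em)^k)$ points and running in $O(\kappa nkm(em)^k)$ time.*

## 4 Streaming Lower Bounds

The algorithm knows the quotas and a finite metric space whose points have fixed groups. It reads a stream of distinct points of that space and keeps $s$ bits between arrivals. Computation and access to a random string are free. It *beats $\rho$* if, on every feasible input with $\mathsf{OPT}>0$, it returns with probability at least $2/3$ a fair subset of the stream of cost less than $\rho\,\mathsf{OPT}$. We extend its behavior arbitrarily to all other sequences, always outputting at most $k$ points.

Our metrics are shortest-path distances in unweighted graphs, truncated at $5$. All quotas are exact, and $\mathsf{OPT}=1$. We can *pad* an instance by appending an isolated vertex to the stream and raising the quota of its group by one. Every solution of cost below $5$ must open that vertex, which covers nothing else. Padding therefore lets us increase $k$, add groups, and make every quota positive.

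### 4.1 Planting Points in a Stream

Let the *secret* $\omega=(\omega_1,\dots,\omega_q)$ be uniform on a finite product $\Omega_1\times\dots\times\Omega_q$. A stream consists of $\beta$ blocks followed by a suffix determined by $\omega$. Block $h$ has a nonempty set of coordinates $J_h\subseteq[q]$, where $\min J_h$ is nondecreasing in $h$. It draws $N$ independent uniform samples from $\prod_{j\in J_h}\Omega_j$. It then emits a sequence of points determined by its samples and by the coordinates $\omega_j$ with $j<\min J_h$.

This describes the *null experiment*. In the *planted experiment*, a set of blocks determined by $\omega$ is *planted*. In each of these blocks, a uniformly chosen sample is overwritten with $(\omega_j)_{j\in J_h}$ before any points are emitted.

**Lemma 9.** *Let $C$ be the output of an $s$-bit algorithm. The distributions of $(\omega,C)$ in the two experiments have total variation distance at most $\beta\sqrt{s/N}$.*

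*Proof.* In hybrid $h$, the first $h$ blocks follow the null experiment and the others follow the planted experiment. We compare hybrids $h-1$ and $h$.

Fix the random string, the coordinates of $\omega$ outside $J_h$, and the samples of the earlier blocks. This fixes the memory before block $h$, while $W=(\omega_j)_{j\in J_h}$ remains uniform. The memory after block $h$ is a fixed function $M$ of its samples $Y_1,\dots,Y_N$.

Let $\mu$ be the law of $M$ for uniform samples, and let $\mu_{i,w}$ be its law given $Y_i=w$. Given $W=w$, the memory has law $\mu$ in hybrid $h$. In hybrid $h-1$ it has law either $\mu$ or $\frac1N\sum_i\mu_{i,w}$. Independence of the samples gives $\sum_i I(Y_i;M)\le H(M)\le s$. By Pinsker's inequality and concavity of the square root, the distance between the two laws of $(W,M)$ is at most
$$\frac1N\sum_i\mathbb E_w\|\mu_{i,w}-\mu\|_{\rm TV}\le\frac1N\sum_i\sqrt{I(Y_i;M)}\le\sqrt{s/N}.$$
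The rest of the execution is the same randomized function of $(W,M)$ in both hybrids. Summing over $h$ proves the lemma. ∎

### 4.2 Designing the Hard Instance

The instance consists of many gadgets. Each gadget has $3r+1$ locations where a red point may have been planted without the algorithm noticing. There are only $3r$ blue centers per gadget, and very few red centers. Any blue point that the algorithm is able to output is within distance $3$ of at most one location. Many locations are therefore left at distance $4$. A third group adds a point whose only neighbors are such locations, which raises the cost to $5$.

Let $r$ be large, and set
$$t=8r^2,\qquad \alpha=2t(3r+1),\qquad U=\alpha(3r+1),\qquad N=2^{\lfloor r/4\rfloor}.$$

**Vertices.** A *literal* is a pair $\lambda=(i,b)\in[r]\times\{0,1\}$. A *label* is a tuple $\theta=(\theta_1,\dots,\theta_5)$ of strings in $\{0,1\}^r$. For each of the following *kinds* $X$, there is one vertex $X(\theta)$ per label. Here $g\in[\alpha]$ indexes the gadget, $\lambda$ is a literal, and $i\in[r]$.

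- The red kinds are $A_{g,\lambda}$, $H_g$ and $F_{g,i}$. We call these $U$ kinds *targets*.
- The blue kinds are $L_{g,\lambda}$ and $G_{g,\lambda}$.
- The green kinds are $K_{j,Z}$, where $j\in[U]$ and $Z$ is a set of targets.

**Edges.** Write $\theta_3[i]$ for bit $i$ of $\theta_3$. The edges are exactly the following.

| Endpoints | Condition |
|---|---|
| $G_{g,\lambda}(\theta)$, $A_{g,\lambda}(\theta')$ | $\theta_1\ne\theta'_1$ |
| $G_{g,\lambda}(\theta)$, $L_{g,\lambda}(\theta')$ | $\theta_1=\theta'_1$ and $\theta_2\ne\theta'_2$ |
| $H_g(\theta)$, $L_{g,(i,b)}(\theta')$ | the first two coordinates agree, and $\theta_3[i]\ne b$ |
| $F_{g,i}(\theta)$, $L_{g,(i,b)}(\theta')$ | the first two coordinates agree, and $\theta_3[i]=b$ |
| $K_{j,Z}(\theta)$, $p(\theta')$ with $p\in Z$ | the first four coordinates agree |

**The stream.** The secret consists of a uniform label $\theta^*=(\omega_1,\dots,\omega_5)$ and an independent uniform set $\omega_6=T$ of $t$ targets. The literal $(i,b)$ is *true* if $\omega_3[i]=b$, and *false* otherwise. Put $\theta^\circ=(\omega_1,\dots,\omega_4,0^r)$.

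Phases 1, 2, 3 and 4 have one block for each kind $A_{g,\lambda}$, $L_{g,\lambda}$, $H_g$ and $F_{g,i}$, respectively. A block in phase $a$ samples coordinates $a,\dots,5$. It completes each sample to a label with the prefix $\omega_1,\dots,\omega_{a-1}$, and emits the vertex of its kind with that label. The block of a target $p$ is planted exactly when $p\in T$. The block of $L_{g,\lambda}$ is planted exactly when $\lambda$ is true. Each planted block in these phases thus emits a *planted vertex*, with label $\theta^*$.

Phase 5 has one block for each $j\in[U]$. This block samples coordinate 6, so its samples are $t$-sets of targets, and it is always planted. It emits $K_{j,Z}(\theta^\circ)$ for every $Z$ that meets all of its $N$ sets.

The suffix consists of the $2r\alpha$ vertices $G_{g,\lambda}(\theta^\circ)$.

The quotas are $t$ red, $3r\alpha$ blue and $0$ green centers. Thus $k=t+3r\alpha=\Theta(r^4)$, and there are $\beta=O(r^4)$ blocks. For two groups, we omit phase 5 and restrict the metric to the red and blue vertices.

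### 4.3 Analysis

The *level* of a vertex is the number of initial coordinates in which its label agrees with $\theta^*$. The following vertices are *ordinary*: $A$-vertices of level 0, $L$-vertices of level 1, $H$-vertices of level 2, $F$-vertices of level 3, and $G$-vertices of level at least 4. All $o(1)$ terms below are as $r\to\infty$.

**Lemma 10.** *In the planted experiment, with probability $1-o(1)$, the points of the stream are distinct, every red or blue point is ordinary or planted, and $\mathsf{OPT}=1$.*

*Proof.* Except with probability at most $\beta(N+1)^22^{-r}=o(1)$, in every block of every phase $a\le4$ the sampled values of coordinate $a$ differ from each other and from $\omega_a$. This gives the first two claims.

Open the planted vertices and the suffix. These are $t$ red and $r\alpha+2r\alpha$ blue points, as required. Each remaining point has an open neighbor:

- An ordinary $A_{g,\lambda}$- or $L_{g,\lambda}$-vertex is adjacent to $G_{g,\lambda}(\theta^\circ)$.
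- An ordinary $H_g(\theta)$ has $\theta_3[i]\ne\omega_3[i]$ for some $i$, so it is adjacent to $L_{g,(i,\omega_3[i])}(\theta^*)$.
- An ordinary $F_{g,i}(\theta)$ has $\theta_3=\omega_3$, so it is adjacent to $L_{g,(i,\omega_3[i])}(\theta^*)$.
- For an emitted $K_{j,Z}(\theta^\circ)$ there is some $p\in Z\cap T$, and it is adjacent to $p(\theta^*)$.

Since $n>k$, the optimum is exactly 1. ∎

For a set $C$ of vertices, let $Z(C)$ be the set of targets $p$ such that every vertex of kind $p$ and level at least 4 has distance at least 4 from $C$. This set depends only on $C$ and $\omega_1,\dots,\omega_4$.

**Lemma 11.** *If $C$ consists of ordinary vertices, at most $t$ red and at most $3r\alpha$ blue, then $|Z(C)|\ge\alpha/2$.*

*Proof.* Associate with each target a set of blue kinds:
$$\Lambda(A_{g,\lambda})=\{G_{g,\lambda}\},\qquad \Lambda(H_g)=\{L_{g,\lambda}:\lambda\text{ false}\},\qquad \Lambda(F_{g,i})=\{L_{g,(i,\omega_3[i])}\}.$$
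These sets are pairwise disjoint. Let $p$ be a target of gadget $g$, and let $v$ be a vertex of kind $p$ and level at least 4. We claim that every ordinary vertex within distance 3 of $v$ lies in gadget $g$, and that its kind belongs to $\Lambda(p)$ if it is blue. Consider a walk $v,v_1,v_2,v_3$. There are three cases.

1. *$v_1$ is green.* Then $v_1$ has level at least 4, and $v_2$ is red of level at least 4. So $v_3$ is green, a $G$-vertex of level 0, or an $L$-vertex of level at least 2. None of these vertices is ordinary.

2. *$v_1$ is blue and $p=A_{g,\lambda}$.* Then $v_1$ has kind $G_{g,\lambda}$ and level 0. The vertex $v_2$ either has kind $A_{g,\lambda}$, or has kind $L_{g,\lambda}$ and level 0, in which case it is not ordinary. In both cases $v_3$ is green, red in gadget $g$, or of kind $G_{g,\lambda}$.

3. *$v_1$ is blue and $p$ is $H_g$ or $F_{g,i}$.* Then $v_1$ has a kind $L_{g,\lambda}\in\Lambda(p)$ and level at least 2. If $v_2$ is blue, it has kind $G_{g,\lambda}$ and level 1, so it is not ordinary, and $v_3$ has kind $A_{g,\lambda}$ or $L_{g,\lambda}$. Otherwise $v_2$ is an $H$- or $F$-vertex of gadget $g$ with level at least 2. Then $v_3$ is green or an $L$-vertex of level at least 2, so it is not ordinary.

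This proves the claim. Each blue center therefore excludes at most one target from $Z(C)$, and each red center excludes at most $3r+1$. Hence
$$|Z(C)|\ge\alpha(3r+1)-3r\alpha-t(3r+1)=\alpha/2.\qquad∎$$

**Theorem 12.** *A randomized one-pass algorithm that beats $4$ for $m=2$, or beats $5$ for any fixed $m\ge3$, uses $2^{\Omega(k^{1/4})}$ bits. This holds with exact positive quotas, distances in $\{1,\dots,5\}$, and a metric space of $2^{O(k)}$ points.*

*Proof.* Suppose $s\le2^{r/8}$, so that $\beta\sqrt{s/N}=o(1)$. Let $C$ be the output. Call a set $Z$ of targets *large* if $|Z|\ge\alpha/2$. A large set contains at least a $1/(8r)$ fraction of the targets, so a uniform $t$-set misses it with probability at most
$$\left(1-\frac1{8r}\right)^{8r^2}\le2^{-r}.\tag{1}$$

Consider two events, both determined by $(\omega,C)$:

- (a) $C$ contains a vertex with label $\theta^*$.
- (b) $Z(C)$ is large and disjoint from $T$.

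In the null experiment, $(C,\omega_1,\dots,\omega_4)$ is independent of $(\omega_5,T)$. So (a) has probability at most $k2^{-r}$, and (b) has probability at most $2^{-r}$ by (1). By Lemma 9, both have probability $o(1)$ in the planted experiment.

We now work in the planted experiment. Assume that Lemma 10's conclusions hold, that neither (a) nor (b) occurs, and that $C$ is a fair subset of the stream. Then $C$ has no green or planted vertex, so all its vertices are ordinary. By Lemma 11, $Z(C)$ is large, and therefore it contains some $p\in T$. The point $p(\theta^*)$ is in the stream and has distance at least 4 from $C$. Thus the algorithm finds a fair set of cost below 4 only with probability $o(1)$. This settles the case of two groups.

For three groups, consider the samples of phase 5 before overwriting. Fix a large set $Z$. By (1), the probability that every one of the $U$ blocks has a sample disjoint from $Z$ is at most $(N2^{-r})^U\le4^{-U}$. There are at most $2^U$ choices of $Z$. So with probability at least $1-2^{-U}$, every large set meets all the original samples of some block.

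Assume this as well, and let $j$ be such a block for $Z=Z(C)$. Since $Z$ also meets $T$, block $j$ emits $K_{j,Z}(\theta^\circ)$. This point is not in $C$. Each of its neighbors has a kind in $Z$ and level at least 4, and so has distance at least 4 from $C$. The point is therefore at distance 5 from $C$. Thus the algorithm finds a fair set of cost below 5 only with probability $o(1)$.

Finally, for any sufficiently large $k$, choose the largest $r$ with $t+3r\alpha+m\le k$ and pad the instance. Then $r=\Theta(k^{1/4})$, and the graph has $2^{O(k)}$ vertices because $U=O(k)$. ∎

In these instances a point has an $O(k)$-bit name and $\log n=O(k)$. Theorem 12 therefore also excludes algorithms that store $\mathrm{poly}(k,\log n)$ points and words.

### 4.4 Smaller Factors

A simpler graph gives stronger memory bounds at smaller factors.

**Theorem 13.** *For every fixed $m\ge3$, a randomized one-pass algorithm that beats $4$ uses $2^{\Omega(k)}$ bits, even on a metric space of $2^{O(k)}$ points.*

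*Proof.* Let $t$ be large and $N=2^{\lfloor t/4\rfloor}$. Labels are now pairs of strings in $\{0,1\}^t$. The kinds are red $L_i$ and blue $G_i$ for $i\in[2t]$, and green $K_{j,Z}$ for $j\in\{1,2\}$ and $t$-sets $Z\subseteq[2t]$. Join $G_i(\theta)$ to $L_i(\theta')$ if $\theta_1\ne\theta_1'$. Join $K_{j,Z}(\theta)$ to $L_i(\theta')$ if $i\in Z$ and $\theta_1=\theta_1'$.

The secret is a uniform label $(\omega_1,\omega_2)$ and an independent uniform $t$-set $\omega_3=T\subseteq[2t]$. Put $\theta^\circ=(\omega_1,0^t)$. The stream has three parts.

1. For each $i$, a block samples labels and emits the corresponding $L_i$-vertices. It is planted exactly when $i\in T$.
2. For $j=1,2$, an always planted block samples $t$-sets and emits $K_{j,Z}(\theta^\circ)$ for each $t$-set $Z$ meeting all of them.
3. The suffix consists of all vertices $G_i(\theta^\circ)$.

The quotas are $t$ red, $2t$ blue and $0$ green, so $k=3t$. With probability $1-o(1)$, the sampled first coordinates in each $L_i$-block differ from each other and from $\omega_1$. The planted vertices and the suffix then form a fair set of cost 1.

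A red vertex within distance 3 of $K_{j,Z}(\theta^\circ)$ has first coordinate $\omega_1$ or index in $Z$. A blue vertex within that distance has first coordinate different from $\omega_1$. So the suffix, and every unplanted red point of the stream with index outside $Z$, are at distance at least 4 from $K_{j,Z}(\theta^\circ)$.

By a fixed rule, associate with each output $C$ a $t$-set $I$, which contains the indices of all red centers whenever $C$ has at most $t$ of them. In the null experiment, the probability that $I=T$ or that $C$ contains a vertex labeled $(\omega_1,\omega_2)$ is at most $(k+1)2^{-t}$. If $s\le2^{t/8}$, Lemma 9 makes this probability $o(1)$ in the planted experiment.

The two original lists of $t$-sets are disjoint except with probability at most $N^22^{-t}$. So with probability $1-o(1)$, the set $I$ is absent from the list of some block $j$, even after overwriting. Its complement $Z$ meets every $t$-set other than $I$, so $K_{j,Z}(\theta^\circ)$ is emitted. If $C$ is a fair subset of the stream with no planted vertex, this point is at distance at least 4 from $C$. Hence the algorithm succeeds with probability $o(1)$. Padding completes the proof. ∎

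**Theorem 14.** *For all fixed $m\ge2$ and $k\ge m+2$, a randomized one-pass algorithm that beats $3$ uses $\Omega(n)$ bits, even on a metric space of $n^{O(1)}$ points.*

*Proof.* Use three kinds $L,G,K$ and labels in $[N^3]^2$. Join $L(\theta')$ to $G(\theta)$ if $\theta_1\ne\theta_1'$, and to $K(\theta)$ if $\theta_1=\theta_1'$. The kinds $L$ and $G$ form a group with quota 2, and $K$ forms a group with quota 0. The secret is a uniform label $(\omega_1,\omega_2)$. The stream is one always planted block of $L$-vertices, followed by $G(\omega_1,1)$ and $K(\omega_1,1)$.

With probability $1-O(1/N)$, the sampled first coordinates differ from each other and from $\omega_1$. Then the planted vertex and $G(\omega_1,1)$ form a fair set of cost 1. Also, the planted vertex is the only stream point of the first group within distance 2 of $K(\omega_1,1)$. So an algorithm that beats 3 outputs $L(\omega_1,\omega_2)$ with probability at least $2/3-O(1/N)$.

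In the null experiment the output is independent of $\omega_2$, so this probability is $O(N^{-3})$. Lemma 9 gives $s=\Omega(N)$. After padding, $n=N+O(1)$. ∎

Theorems 8, 12 and 14 together establish every entry of the table in Section 1.1.
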